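\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}

\title{\bf Polynomial growth and nonrepetitive list coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coloring of the vertices of a graph is \emph{nonrepetitive} if the colors along a path never form a word repeated twice. Graphs excluding a fixed minor have such colorings with boundedly many colors. When the colors must be taken from lists, no constant list size suffices, even for pathwidth $2$, and the general upper bound is quadratic in the maximum degree $\Delta$. We prove that lists of size $O(\log\Delta)$ suffice for all graphs of bounded pathwidth. More generally, lists of size $O(\log A)$ suffice for every graph that excludes a fixed minor and whose balls of radius $r$ have at most $Ar^d$ vertices, with $d$ fixed. The latter bound is optimal up to a factor $\log\log A$, already for treewidth $2$. The proof uses a percolation estimate valid for arbitrary degrees: if each vertex of an $n$-vertex graph excluding a fixed minor is kept with a small enough constant probability, then the longest surviving path has expected length $O(n^{\gamma})$, for any prescribed $\gamma>0$.
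\end{abstract}

\section{Introduction}

A \emph{repetition} is a nonempty word whose two halves are equal. Thue~\cite{Thue} showed in 1906 that three letters are enough to write an infinite word in which no block of consecutive letters is a repetition. Alon, Grytczuk, Ha{\l}uszczak, and Riordan~\cite{AGHR} carried this notion over to graphs. Given a vertex coloring $\phi$ of a graph $G$, call a path $x_1\ldots x_ny_1\ldots y_n$ \emph{repetitive} if $\phi(x_i)=\phi(y_i)$ for all $i$, and call $\phi$ \emph{nonrepetitive} if no path is repetitive. The \emph{Thue chromatic number} $\pi(G)$ is the least number of colors in such a coloring. The \emph{Thue choice number} $\pi_l(G)$ is the least $\ell$ such that, whenever each vertex $v$ is given a list $L_v$ of $\ell$ colors, some nonrepetitive coloring satisfies $\phi(v)\in L_v$ for all $v$.

Graph structure controls the first parameter well. K\"undgen and Pelsmajer~\cite{KP} bounded $\pi$ in terms of treewidth. Dujmovi\'c, Esperet, Joret, Walczak, and Wood~\cite{DEJWW} proved that it is bounded on planar graphs, and in fact on the graphs with no $K_h$ minor, for every $h$.

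The second parameter is much less understood. For paths, lists of size $4$ were known to suffice~\cite{GPZ}, and Rosenfeld~\cite{Ros} has recently brought this down to $3$. For trees, Fiorenzi, Ochem, Ossona de Mendez, and Zhu~\cite{FOOZ} showed that $\pi_l$ is unbounded. G\k{a}gol, Joret, Kozik, and Micek~\cite{GJKM} proved that it is bounded on trees of bounded pathwidth but unbounded on graphs of pathwidth $2$. Their examples with $\pi_l>\ell$ have $e^{O(\ell^2)}$ vertices, so pathwidth $2$ and maximum degree $\Delta$ can force $\pi_l=\Omega(\sqrt{\log\Delta})$.

For these classes the question is therefore how fast $\pi_l$ grows with $\Delta$. Every graph satisfies $\pi_l=O(\Delta^2)$~\cite{AGHR}, and indeed $\pi_l\leq(1+o(1))\Delta^2$~\cite{DJKW}. Kozik and Micek~\cite{KM} obtained $O(\Delta^{1+\varepsilon})$ for trees. Wood~\cite[Section~4.1]{Wood} asks which classes admit a bound $O(\Delta^{2-\varepsilon})$. We know of no published bound of this form for graphs of bounded pathwidth.

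In this paper we show that for a wide family of graphs, including those of bounded pathwidth, a logarithmic bound holds. We start with a short construction showing what can be hoped for.

\begin{theorem}\label{thm:lower}
For every $\ell\geq2$ there is a graph $G$ of treewidth $2$ with $\ell^{O(\ell)}$ vertices and $\pi_l(G)>\ell$.
\end{theorem}

So $n$-vertex planar graphs can have Thue choice number $\Omega(\log n/\log\log n)$, whereas the examples of~\cite{GJKM} give $\Omega(\sqrt{\log n})$.

Say that a graph has \emph{growth $(A,d)$} if, for each integer $r\geq1$, all its balls of radius $r$ have at most $Ar^d$ vertices. We think of $d$ as fixed and of $A$ as large, so that large degrees are allowed. The following is our main result.

\begin{theorem}\label{thm:main}
For all integers $h\geq3$ and $d\geq1$ there is a constant $C$ such that, for every $A\geq2$, every graph $G$ with no $K_h$ minor and growth $(A,d)$ satisfies
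\[
\pi_l(G)\leq C\log A.
\]
\end{theorem}

An $n$-vertex graph has growth $(n,1)$. Hence, by Theorem~\ref{thm:lower}, the bound is optimal up to a factor $O(\log\log A)$ for all $h\geq4$ and $d\geq1$. Graphs of pathwidth $k$ have growth $((6\Delta)^k,k)$, which gives the next theorem.

\begin{theorem}\label{thm:pw}
For every $k$ there is a constant $C_k$ such that $\pi_l(G)\leq C_k\log\Delta$ for every graph $G$ of pathwidth at most $k$ and maximum degree $\Delta\geq2$.
\end{theorem}

Thus, for each fixed $k\geq2$, the extremal value lies between $\Omega(\sqrt{\log\Delta})$ and $O(\log\Delta)$.

The known proofs of the quadratic bound work by counting paths. Already in pathwidth $2$ there can be $\Delta^{\Omega(n)}$ paths of length $n$ through a vertex, so that approach leads to polynomial bounds. Our proof does not count paths. If the two halves of a path stay close to each other, we separate them by imitating an ordinary nonrepetitive coloring locally. If they move far apart, we use the fact that each region of the graph is colored from a sparse random set of colors. Along a repetition, one half must then run through the few vertices whose colors are available to the other half. This is a percolation event, and we control it as follows.

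\begin{theorem}\label{thm:perc}
For every $h\geq3$ and $0<\gamma<1/2$ there is $p>0$ with the following property. Let $G$ be an $n$-vertex graph with no $K_h$ minor, and declare its vertices open independently, each with probability at most $p$. Then the expected number of vertices on a longest open path is at most $n^\gamma/\gamma$.
\end{theorem}

Note that $p$ does not depend on the degrees. The closest earlier result we know is due to Peled~\cite{Peled}, who proved uniform bounds of this kind for connection probabilities in circle packings. In place of circle packings we use the vertex weights of Kelner, Lee, Price, and Teng~\cite{KLPT}.

Our results leave two questions open. We do not determine the exact power of $\log\Delta$ for bounded pathwidth. We also do not know whether a polylogarithmic bound in $\Delta$ holds for all planar graphs, with no assumption on growth.

Section~\ref{sec:def} fixes notation and probabilistic tools. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, Theorems~\ref{thm:main} and~\ref{thm:pw} in Section~\ref{sec:main}, and Theorem~\ref{thm:perc} in Section~\ref{sec:perc}.

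\section{Definitions}\label{sec:def}

All graphs are finite and simple, paths have no repeated vertices, and logarithms are natural. We write $[n]=\{1,\ldots,n\}$. The distance between two vertices is denoted by $\dist(u,v)$, and $B(v,r)=\{u:\dist(u,v)\leq r\}$. Minors, treewidth, and pathwidth have their usual meaning. A graph of pathwidth at most $k$ has no $K_{k+2}$ minor.

If $X$ is binomial with mean $\mu$, the Chernoff bounds give $\Pr(X<\mu/2)\leq e^{-\mu/8}$ and $\Pr(X>2\mu)\leq e^{-\mu/3}$.

In our random constructions each vertex carries a \emph{seed}, which is a finite collection of random variables. The seeds are mutually independent. Each event comes with a set of vertices that it \emph{reads}, and is determined by their seeds. We use the Lov\'asz Local Lemma (see~\cite{AS}) in the following form.

\begin{lemma}\label{lem:lll}
Let $W,N\geq1$ and $16WN\beta\leq1$. Consider finitely many events, each with an integer \emph{size} $m\geq1$. Suppose that every event of size $m$ reads at most $mW$ vertices and has probability at most $\beta^m$, and that every vertex is read by at most $N^m$ events of size $m$. Then with positive probability none of the events occurs.
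\end{lemma}

\begin{proof}
Give an event $E$ of size $m$ the number $x_E=(8WN)^{-m}$. The numbers of the events reading a given vertex sum to at most $\sum_{j\geq1}(8W)^{-j}\leq1/(4W)$. Taking the product over the events $F$ that read a vertex read by $E$, we get
\[
x_E\prod_F(1-x_F)\geq x_E\exp\Big(-2\sum_Fx_F\Big)\geq x_Ee^{-m/2}\geq(16WN)^{-m}\geq\Pr(E).
\]
This is the hypothesis of the general Local Lemma.
\end{proof}

\section{Graphs of treewidth 2}\label{sec:lower}

The construction applies the blow-up used in~\cite{GJKM} to a shallow tree instead of a long path.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $s=4\ell$, $q=32\ell^2$, and $N=\ell(1+sq)$. Let $T$ be the complete $q$-ary tree of height $s$, whose vertices we view as the words of length at most $s$ over $[q]$. Form $G$ by replacing each edge $uv$ of $T$ by $\binom N\ell$ new common neighbors of $u$ and $v$, called the \emph{connectors} of that edge. Then $G$ has treewidth $2$ and $\ell^{O(\ell)}$ vertices.

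Partition $[N]$ into sets $L_0$ and $L_{i,a}$ ($i\in[s]$, $a\in[q]$), each of size $\ell$. The root gets the list $L_0$, and a word of length $i$ ending in $a$ gets $L_{i,a}$. The connectors of each edge get all the $\ell$-subsets of $[N]$, one each. Let $\phi$ be any coloring from these lists. For an edge $e$ of $T$, let $F(e)$ be the set of colors of $[N]$ that appear on no connector of $e$. Clearly $|F(e)|<\ell$.

Choose $i\in\{0,\ldots,s-1\}$ uniformly, put $n=s-i$, and choose a uniformly random vertex $u_0=w_0$ of $T$ at depth $i$. From it, follow two independent uniformly random paths $u_0u_1\ldots u_n$ and $w_0w_1\ldots w_n$ down to leaves. Write $e_j=u_{j-1}u_j$ and $f_j=w_{j-1}w_j$. We claim that, with positive probability,
\begin{enumerate}
\item[(i)] $u_1\neq w_1$;
\item[(ii)] $\phi(w_0)\notin F(e_n)$;
\item[(iii)] $\phi(w_j)\notin F(e_{n-j})$ and $\phi(u_{n-j})\notin F(f_j)$ for all $j\in[n-1]$.
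\end{enumerate}
Condition (i) fails with probability $1/q$. The leaf $u_n$ is independent of $i$, and its $s$ proper ancestors have distinct colors, so (ii) fails with probability at most $\ell/s$. Given $i$ and $u_0,\ldots,u_n$, the last letter of $w_j$ is uniform for $j\geq1$, while $F(e_{n-j})$ meets fewer than $\ell$ of the lists $L_{i+j,a}$. By this and the symmetric argument, each of the $2(n-1)$ requirements in (iii) fails with probability at most $\ell/q$. The total is at most $\ell/s+2s\ell/q=1/2$, which proves the claim.

Fix such an outcome and consider the two rows
\[
\begin{array}{cccccc}
e_n,&u_{n-1},&e_{n-1},&\ldots,&u_1,&e_1,\\
w_0,&f_1,&w_1,&\ldots,&f_{n-1},&w_{n-1}.
\end{array}
\]
By (ii) and (iii), each edge can be replaced by one of its connectors that has the color of the vertex in the same column. By (i), the first row followed by the second is then a path of $G$. This path is repetitive.
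\end{proof}

\section{Minor-free graphs of polynomial growth}\label{sec:main}

Theorem~\ref{thm:pw} is immediate from Theorem~\ref{thm:main}, applied with $h=k+2$, and the following observation.

\begin{lemma}
A graph of pathwidth at most $k$ and maximum degree $\Delta\geq1$ has growth $((6\Delta)^k,k)$.
\end{lemma}

\begin{proof}
A ball of radius $r$ has a spanning tree of diameter at most $2r$. We show by induction on $k$ that a tree of diameter at most $2r$, maximum degree at most $\Delta$, and pathwidth at most $k$ has at most $(6\Delta r)^k$ vertices. For $k=0$ the tree is a single vertex. For $k\geq1$, take a path decomposition of width at most $k$ with nonempty bags. A path of the tree from the first bag to the last meets every bag and has at most $3r$ vertices. Its removal leaves at most $3r\Delta$ trees of pathwidth at most $k-1$. So there are at most $3r+3r\Delta(6\Delta r)^{k-1}\leq(6\Delta r)^k$ vertices.
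\end{proof}

For the rest of this section, fix $h$ and $d$, and let $G$ be a graph with no $K_h$ minor and growth $(A,d)$. Increasing $A$ preserves this hypothesis. At the expense of the constant in Theorem~\ref{thm:main}, we therefore assume that \emph{$A$ is an integer that is sufficiently large in terms of $h$ and $d$}. Put
\[
D=6A^2.
\]
The proof consists of two lemmas, one for nearby vertices and one for distant vertices. The first is a local version of the classical trick of distributing the colors at random among the classes of an ordinary coloring~\cite{ERT}. As in~\cite{GJKM}, its output is a family of sublists.

\begin{lemma}\label{lem:near}
Let $\chi:V(G)\to[q]$ be any map and let $\ell\geq52d\log A$ be an integer. Any lists $L_v$ of size $8q\ell$ have sublists $S_v$ of size $\ell$ such that $S_u\cap S_v=\emptyset$ whenever $\chi(u)\neq\chi(v)$ and $\dist(u,v)\leq D$.
\end{lemma}

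\begin{lemma}\label{lem:far}
There is a constant $C'=C'(h,d)$ such that any lists of size $\ell\geq C'\log A$ admit a coloring in which every repetitive path $x_1\ldots x_ny_1\ldots y_n$ satisfies $\dist(x_i,y_i)\leq D$ for all $i\in[n]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} (assuming Lemmas~\ref{lem:near} and~\ref{lem:far})]
By~\cite{DEJWW}, $G$ has a nonrepetitive coloring $\chi:V(G)\to[q]$, where $q$ depends only on $h$. Let $\ell=\lceil\max(C',52d)\log A\rceil$ and consider lists of size $8q\ell$. Pass to the sublists of Lemma~\ref{lem:near}, and color from them by Lemma~\ref{lem:far}. Suppose that a path $x_1\ldots x_ny_1\ldots y_n$ is repetitive. For each $i$, the vertices $x_i$ and $y_i$ are within distance $D$ and their sublists intersect, so $\chi(x_i)=\chi(y_i)$. This contradicts the choice of $\chi$. Hence $\pi_l(G)\leq8q\ell$.
\end{proof}

Both lemmas use a random labeling that is often constant on a given ball but has bounded range of dependence. We obtain it by the ball-carving method of Linial and Saks~\cite{LS}.

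\begin{lemma}\label{lem:label}
For all integers $r\geq A$ and $q\geq1$ there is a random map $g:V(G)\to[q]$ such that, for every vertex $v$,
\begin{enumerate}
\item[(i)] $g(v)$ is uniform in $[q]$ and is determined by the seeds in $B(v,r^2)$;
\item[(ii)] for each $a\in[q]$, with probability at least $1/(4q)$ the map $g$ equals $a$ on all of $B(v,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a linear order on $V(G)$. The seed of $u$ consists of a uniform label in $[q]$ and an independent radius $\xi_u$ with $\Pr(\xi_u\geq t)=2^{-t/(2r)}$ for $t\geq0$. Say that $u$ \emph{reaches} $w$ if $\dist(u,w)\leq\min(\xi_u,r^2)$. Every vertex reaches itself. Let $g(w)$ be the label of the first vertex that reaches $w$. Then (i) holds.

For (ii), let $U=B(v,2r^2)$, and let $u$ be the first vertex of $U$ with $\xi_u\geq\dist(u,v)-r$. Such a vertex exists, since $v$ qualifies. Conditionally on the identity of $u$, the memoryless property gives $\xi_u\geq\dist(u,v)+r$ with probability at least $1/2$. The probability that some radius in $U$ exceeds $r^2$ is at most $A(2r^2)^d2^{-r/2}\leq1/4$, because $r\geq A$ and $A$ is large.

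Hence, with probability at least $1/4$, we have $\dist(u,v)+r\leq\xi_u\leq r^2$, and then $u$ reaches all of $B(v,r)$. Any vertex $u'$ that reaches a vertex of $B(v,r)$ lies in $U$ and has $\xi_{u'}\geq\dist(u',v)-r$, so it does not precede $u$. Thus $g$ equals the label of $u$ throughout $B(v,r)$. The labels are independent of the radii, and (ii) follows.
\end{proof}

Given lists $L_v$, an integer $r\geq A$, and a map $\chi:V(G)\to[q]$, take an independent copy $g_c$ of this labeling for each color $c$ occurring in the lists, and set
\begin{equation}\label{eq:sub}
S_v=\{c\in L_v:\ g_c(u)=\chi(v)\text{ for all }u\in B(v,r)\}.
\end{equation}
The set $S_v$ is determined by the seeds in $B(v,2r^2)$. Its size is binomial with mean at least $|L_v|/(4q)$, so
\begin{equation}\label{eq:size}
\Pr\Big(|S_v|<\frac{|L_v|}{8q}\Big)\leq\exp\Big(-\frac{|L_v|}{32q}\Big).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:near}]
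Use~\eqref{eq:sub} with $r=D$. If $\dist(u,v)\leq D$ and $c\in S_u\cap S_v$, then $\chi(u)=g_c(u)=\chi(v)$. So the disjointness condition always holds.

By~\eqref{eq:size}, the event $|S_v|<\ell$ has probability at most $e^{-\ell/4}\leq A^{-13d}$. It reads the ball around $v$ of radius $2D^2\leq A^5$, and such balls have at most $A^{6d}$ vertices. Apply Lemma~\ref{lem:lll} with $W=N=A^{6d}$, all events having size $1$. We get an outcome with $|S_v|\geq\ell$ for every $v$, and we discard the surplus colors.
\end{proof}

For the second lemma we need a tail version of Theorem~\ref{thm:perc}. In the setting of that theorem, let $t\geq2n^\gamma/\gamma$ be an integer. By Markov's inequality, an open path on $t$ vertices exists with probability at most $1/2$. An open path on $r$ vertices contains $\lfloor r/t\rfloor$ disjoint such paths. The inequality of van den Berg and Kesten~\cite{BK} states that, in a product measure, the probability that increasing events occur on disjoint sets of coordinates is at most the product of their probabilities. Therefore
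\begin{equation}\label{eq:tail}
\Pr(\text{there is an open path on $r$ vertices})\leq2^{-\lfloor r/t\rfloor}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:far} (assuming Theorem~\ref{thm:perc})]
Let $\gamma=1/(4d+4)$, let $p$ be given by Theorem~\ref{thm:perc}, and put
\[
q=\lceil2/p\rceil,\qquad b=52d^2,\qquad C'=32q^2(b+d+2).
\]
Define $S_v$ by~\eqref{eq:sub} with this $q$, with $r=A$, and with $\chi$ identically $1$. Using one more variable in the seed of $v$, choose $\phi(v)$ uniformly from $S_v$, or from $L_v$ if $S_v$ is empty. Then $\phi(v)$ is determined by the seeds in $B(v,2A^2)$.

Say that two vertices $x$ and $y$ \emph{match} if some path on $A$ vertices through $x$ and some path on $A$ vertices through $y$ carry the same sequence of colors. These paths lie in $B(x,A)$ and $B(y,A)$, so this event reads $B(x,D/2)\cup B(y,D/2)$. We first show that
\begin{equation}\label{eq:match}
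\Pr(x\text{ and }y\text{ match})\leq A^{-b}\qquad\text{whenever }\dist(x,y)>D.
\end{equation}

Let $M=A^{d+1}$, which bounds the size of a ball of radius $A$, and let $s=\ell/(8q)$. Put $H=\{c:g_c(y)=1\}$. By~\eqref{eq:sub}, we have $S_v\subseteq H$ for every $v\in B(y,A)$. Consider two exceptional events:
\begin{enumerate}
\item[(a)] some $v\in B(x,A)\cup B(y,A)$ has $|S_v|<s$;
\item[(b)] some $v\in B(x,A)$ has $|S_v|\geq s$ and $|S_v\cap H|>2|S_v|/q$.
\end{enumerate}
By~\eqref{eq:size}, event (a) has probability at most $2Me^{-s/4}$. For $v\in B(x,A)$, the sets $S_v$ and $H$ are determined by the seeds in the disjoint balls $B(x,D/2)$ and $B(y,D/2)$. Moreover, $H$ contains each color independently with probability $1/q$. Given $S_v$, the size of $S_v\cap H$ is therefore binomial with mean $|S_v|/q$, and (b) has probability at most $Me^{-s/(3q)}$.

Now condition on all the labelings $g_c$, and suppose that neither (a) nor (b) occurs. Call $v\in B(x,A)$ open if $\phi(v)\in H$. These vertices are open independently, each with probability at most $2/q\leq p$. All colors used on $B(y,A)$ lie in $H$. So if $x$ and $y$ match, then $G[B(x,A)]$ contains an open path on $A$ vertices. This graph has no $K_h$ minor and at most $M$ vertices, and $M^\gamma=A^{1/4}$. By~\eqref{eq:tail} with $t=\lceil2A^{1/4}/\gamma\rceil$, such a path exists with probability at most $2^{-\sqrt A}$. Altogether, $x$ and $y$ match with probability at most
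\[
3Me^{-s/(4q)}+2^{-\sqrt A}\leq3A^{-b-1}+2^{-\sqrt A}\leq A^{-b}.
\]
This proves~\eqref{eq:match}.

Next we define the events to be avoided. Put $W=A^{4d}$, so that $|B(v,D)|\leq W/2$ for every $v$, and $D+2\leq W$. A \emph{trace} of size $m\geq1$ is a sequence $(v_1,\ldots,v_{2m})$ of vertices, pairwise at distance greater than $D$, such that
\[
\sum_{j=1}^{2m-1}\dist(v_j,v_{j+1})\leq2mW.
\]
The trace is \emph{bad} if $v_j$ and $v_{m+j}$ match for every $j\in[m]$. This event reads the $2m$ balls $B(v_j,D/2)$, hence at most $mW$ vertices. The balls are pairwise disjoint, so by~\eqref{eq:match} the event has probability at most $A^{-bm}$.

Let us count the traces of size $m$ that have a given vertex in a given position. The consecutive distances $a_1,\ldots,a_{2m-1}$ are positive integers with sum at most $2mW$. They can be chosen in $\binom{2mW}{2m-1}\leq(2eW)^{2m}$ ways. Their average is at most $2W$. Working outwards from the given position, the number of ways to choose the vertices is then at most
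\[
\prod_{j=1}^{2m-1}Aa_j^d\leq\big(A(2W)^d\big)^{2m},
\]
by the growth hypothesis and the inequality of arithmetic and geometric means. As $A$ is large, the product of these two bounds is at most $W^{(4d+6)m}\leq W^{10dm}$. So a given vertex is read by at most $2m\cdot(W/2)\cdot W^{10dm}\leq W^{11dm}$ events of size $m$. With $N=W^{11d}$ we have $16WN\leq W^{13d}=A^b$. By Lemma~\ref{lem:lll}, there is a coloring $\phi$ from the lists with no bad trace.

We check that $\phi$ is as required. Suppose that $x_1\ldots x_ny_1\ldots y_n$ is repetitive and that $\dist(x_i,y_i)>D$ for some $i$. Then $n>D\geq A$. Every $j\in[n]$ lies in an interval of $A$ consecutive indices of $[n]$, so $x_j$ and $y_j$ match for every $j$.

If $\dist(x_j,y_j)\leq D$ for some $j$, then some index $k$ has $D<\dist(x_k,y_k)\leq D+2$, because this distance changes by at most $2$ from one index to the next. Then $(x_k,y_k)$ is a bad trace of size $1$, a contradiction.

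So $\dist(x_j,y_j)>D$ for all $j$. Take a maximal set $I\subseteq[n]$ such that the vertices $x_j,y_j$ with $j\in I$ are pairwise at distance greater than $D$, and put $m=|I|\geq1$. By maximality, for every $k\in[n]$ one of $x_k,y_k$ lies within distance $D$ of these $2m$ vertices. The vertices of a path are distinct, so $n\leq2m\cdot W/2=mW$. List the $2m$ vertices in their order along the path. Their consecutive distances sum to less than $2n\leq2mW$, so they form a bad trace. This is again a contradiction.
\end{proof}

\section{Open paths in minor-free graphs}\label{sec:perc}

Only Theorem~\ref{thm:perc} is left to prove. For a weight function $\omega:V(G)\to[0,\infty)$, let $\dist_\omega(u,v)$ be the least total weight of the vertices of a path from $u$ to $v$, both ends included. The next lemma says that any set of vertices can be spread out by weights that are small compared with the size of that set.

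\begin{lemma}\label{lem:weight}
For every $h\geq3$ there is $\Lambda\geq1$ with the following property. If $G$ is a connected graph with no $K_h$ minor and $S\subseteq V(G)$ is nonempty, then some weight function $\omega$ satisfies
\[
\sum_{v\in V(G)}\omega(v)^2\leq11|S|
\qquad\text{and}\qquad
\sum_{u\in S}\big(1+\dist_\omega(u,v)\big)^{-5}\leq\Lambda\quad\text{for all }v\in S.
\]
\end{lemma}

Given such weights, an open path can visit many vertices of $S$ only by collecting a lot of weight, and so only by visiting many vertices of some level set of $\omega$. We rule this out by choosing $S$ to be extremal.

\begin{proof}[Proof of Theorem~\ref{thm:perc} (assuming Lemma~\ref{lem:weight})]
Joining components by bridges creates no $K_h$ minor and destroys no path, so we may assume that $G$ is connected. Put
\[
\sigma=10\sum_{j\in\mathbb Z}(11\cdot4^{-j})^\gamma\log(1+2^{j+1}),
\qquad\lambda=e^{1+\sigma},\qquad p=\frac1{2\lambda\Lambda}.
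\]
The series converges as $j\to+\infty$ because $\gamma>0$, and as $j\to-\infty$ because $\gamma<1/2$.

For $X\subseteq V(G)$, let $f(X)$ be the expectation of the maximum of $|V(P)\cap X|$ over all open paths $P$, the maximum being $0$ if there are none. Choose a nonempty set $S$ that maximizes $f(S)/|S|^\gamma$, and let $\omega$ be given by Lemma~\ref{lem:weight} for this $S$. For $j\in\mathbb Z$, let
\[
X_j=\{v\in V(G):2^j\leq\omega(v)<2^{j+1}\}.
\]
Then $|X_j|\leq11\cdot4^{-j}|S|$, and the choice of $S$ gives
\begin{equation}\label{eq:level}
f(X_j)\leq(11\cdot4^{-j})^\gamma f(S).
\end{equation}

Consider the random variable
\[
Z=\sum_{m\geq1}\ \sum_{(v_1,\ldots,v_m)}\lambda^m\prod_{i=1}^{m-1}\big(1+\dist_\omega(v_i,v_{i+1})\big)^{-5},
\]
where the inner sum is over all sequences of $m$ distinct open vertices of $S$. By Lemma~\ref{lem:weight},
\[
\E Z\leq|S|\sum_{m\geq1}(\lambda p)^m\Lambda^{m-1}\leq|S|.
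\]

Let $P$ be an open path that meets $S$, and let $v_1,\ldots,v_m$ be its vertices in $S$, in order. This sequence contributes one term to $Z$, so
\[
m\log\lambda\leq\log(1+Z)+5\sum_{i=1}^{m-1}\log\big(1+\dist_\omega(v_i,v_{i+1})\big).
\]
The function $\log(1+x)$ is increasing and subadditive on $[0,\infty)$, and each vertex of $P$ lies on at most two of the subpaths from $v_i$ to $v_{i+1}$. Hence
\begin{align*}
(1+\sigma)|V(P)\cap S|
&\leq\log(1+Z)+10\sum_{v\in V(P)}\log(1+\omega(v))\\
&\leq\log(1+Z)+10\sum_{j\in\mathbb Z}|V(P)\cap X_j|\log(1+2^{j+1}).
\end{align*}
This also holds if $P$ misses $S$. Maximize each term over the open paths $P$ and take expectations. By Jensen's inequality and~\eqref{eq:level},
\[
(1+\sigma)f(S)\leq\log(1+|S|)+\sigma f(S).
\]
Thus $f(S)\leq\log(1+|S|)\leq|S|^\gamma/\gamma$, where we used $\gamma\log(1+x)\leq\log(1+x^\gamma)\leq x^\gamma$. By the choice of $S$, it follows that $f(V(G))\leq n^\gamma/\gamma$.
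\end{proof}

Finally, we derive Lemma~\ref{lem:weight} from a theorem of Kelner, Lee, Price, and Teng~\cite{KLPT}, which we quote in the form given by Lee~\cite[Theorem~2.10]{Lee}.

\begin{theorem}[\cite{KLPT,Lee}]\label{thm:klpt}
For every $h\geq3$ there is $\kappa\geq1$ with the following property. For every connected graph $G'$ with no $K_h$ minor and every $R\geq1$, there is $\omega':V(G')\to[0,\infty)$ with $\sum_v\omega'(v)^2=|V(G')|$ such that, when each edge $uv$ is given length $(\omega'(u)+\omega'(v))/2$, every ball of radius $R$ has at most $\kappa R^2$ vertices.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
Let $t=4|V(G)|$, and form $G'$ by attaching $t$ new leaves to each vertex of $S$. Then $G'$ has no $K_h$ minor and at most $2t|S|$ vertices. Fix an integer $i\geq0$ and apply Theorem~\ref{thm:klpt} with $R=4^i\sqrt t$. Let $\omega_i$ be the restriction of $2^{i+1}\omega'/R$ to $V(G)$. Then
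\[
\sum_{v\in V(G)}\omega_i(v)^2\leq\frac{4^{i+1}\cdot2t|S|}{16^it}=8\cdot4^{-i}|S|.
\]

At most $2t|S|/R^2\leq2|S|\leq t/2$ vertices of $G'$ have $\omega'$-weight greater than $R$. So each $u\in S$ has at least $t/2$ new leaves of $\omega'$-weight at most $R$. If $u,v\in S$ and $\dist_{\omega_i}(u,v)\leq2^i$, then some path from $v$ to $u$ has $\omega'$-weight at most $R/2$. These leaves of $u$ then lie in the ball of radius $R$ around $v$ in the metric of Theorem~\ref{thm:klpt}. Consequently, for every $v\in S$,
\begin{equation}\label{eq:ball}
|\{u\in S:\dist_{\omega_i}(u,v)\leq2^i\}|\leq\frac{\kappa R^2}{t/2}=2\kappa\cdot16^i.
\end{equation}

Let $\omega=\sup_{i\geq0}\omega_i$. Then $\sum_v\omega(v)^2\leq8|S|\sum_{i\geq0}4^{-i}\leq11|S|$, and~\eqref{eq:ball} holds for every $i$ with $\omega$ in place of $\omega_i$. Grouping the vertices of $S$ by the least $i\geq0$ with $\dist_\omega(u,v)\leq2^i$, we obtain
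\[
\sum_{u\in S}\big(1+\dist_\omega(u,v)\big)^{-5}\leq2\kappa+\sum_{i\geq1}2\kappa\cdot16^i\cdot2^{-5(i-1)}=66\kappa.
\]
So the lemma holds with $\Lambda=66\kappa$.
\end{proof}

\end{document}
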